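# From log n to log log n: optimal additive approximation of hyperbolic spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Gromov showed that every $n$-point $\delta$-hyperbolic metric is within additive error $2\delta\log_2 n$ of a tree. The error $O(\delta\log n)$ has remained the best known bound for sparse spanners and short distance labels of such metrics. We determine the whole trade-off between size and error: with size $n^{1+1/k}$, the optimal error is $2\delta\log_2 k\pm O(\delta)$. In particular, hyperbolic graphs have linear-size spanners and $O(\log^2 n)$-bit labels with error $O(\delta\log\log n)$, and the factor $\log\log n$ is necessary.

We also study the role of dimension in $\mathbb H^D$. Error $O(\log D)$ is achievable with $O(Dn)$ edges, whereas constant error requires $n\exp(D^{\Omega(1)})$ edges. The same construction rules out constant-stretch Euclidean spanners of size $n\operatorname{polylog} n$. Finally, nearest-neighbor search in $\mathbb H^D$ with additive error $\Delta$ is essentially equivalent to Euclidean search with approximation factor $e^{\Delta/2}$.

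## 1. Introduction

We write $\log$ for $\log_2$. Constants in $O(\cdot)$ are absolute unless a parameter is said to be fixed.

The Gromov product is $(x|y)_o=\frac12(d(o,x)+d(o,y)-d(x,y))$. A metric is *$\delta$-hyperbolic* if, for all $o,x,y,z$,
$$(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta. \tag{1}$$
Equivalently, the two largest of the three distance sums of any four points differ by at most $2\delta$. All the spaces $\mathbb H^D$ satisfy (1) with one absolute constant $\delta$.

An *emulator with error $\Delta$* for a finite metric $(P,d)$ is a weighted graph $H$ with $P\subseteq V(H)$ and $d\le d_H\le d+\Delta$ on $P$. It is a *Steiner spanner* if its vertices lie in an ambient space and its edge weights are the ambient distances. Lower bounds for emulators apply to Steiner spanners and to spanning subgraphs. A data structure has error $\Delta$ if its distance estimates lie in $[d,d+\Delta]$.

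### Previous results

**General hyperbolic metrics.** Gromov's tree approximation [17] has error $2\delta\log n$. For unweighted $\delta$-hyperbolic graphs, Chepoi et al. [13] constructed spanners with $O(\delta n)$ edges and error $O(\delta\log n)$. Gavoille and Ly [16] gave $O(\log^2 n)$-bit distance labels with error $O(\delta\log n)$; see also [13]. They proved an $\Omega(\log\log n)$ lower bound on the error of polylogarithmic labels, leaving an exponential gap.

**Spanners in $\mathbb H^D$.** Park and Vigneron [28] obtained error $O(k\log D)$ with $2^{O(D)}n\lambda_k(n)$ edges, where $\lambda_k$ is the $k$th-row inverse Ackermann function. Kisfaludi-Bak and van Wordragen [22] obtained error $\varepsilon$ with $D^{O(D)}\varepsilon^{(1-D)/2}\log(\alpha(n)/\varepsilon)\,n$ edges. They note that no direct lower bounds for additive hyperbolic spanners are known.

**Euclidean spanners.** Har-Peled, Indyk and Sidiropoulos [20] proved an $n^{1+\Omega(1/t^2)}$ lower bound for stretch $t$ when paths have at most two hops. Krauthgamer and Petruschka [25] showed that the hard instance has a near-linear three-hop spanner. I know of no earlier bound beyond $n\operatorname{polylog}n$ for arbitrary constant stretch and unrestricted paths.

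**Nearest neighbors.** The additive-error structures of [24, 28] depend exponentially on the dimension. In high dimension, Deng et al. [14] obtain multiplicative approximation $c$ with query exponent $1.59/c$. Wu and Charikar [30] reduce to Euclidean search in radial shells, whose number depends on the extent of the data.

### New results

**Theorem 1.** Let $P$ be an $n$-point $\delta$-hyperbolic metric, with $\delta>0$, and let $k\ge2$ be an integer.

**(a)** There are at most $kn^{1/k}$ weighted trees of total size $O(n^{1+1/k})$, each containing a subset of $P$, with the following properties. No tree contracts a distance. Every pair has error at most $2\delta\log k+24\delta$ in some tree. The same size and error are achieved by an emulator, and by a distance oracle with constant query time.

**(b)** If $P$ lies in a geodesic $\delta$-hyperbolic space, it has a Steiner spanner with $O(n^{1+1/k})$ edges and error $2\delta\log k+O(\delta\log^*k)$.

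**(c)** If $P$ is the vertex set of a connected unweighted graph and $\delta\ge1$, there is a spanning subgraph with at most $5n^{1+1/k}$ edges and error $2\delta\log k+O(\delta)$. There are also distance labels of $O(\log^2n)$ bits with error $O(\delta\log\log n)$.

For $k=\lceil\log n\rceil$, part (a) gives Gromov's bound with $n$ replaced by $\log n$, still at linear total size. Part (c) closes the gap of Gavoille and Ly. The trade-off is sharp, including its leading constant.

**Theorem 2.** For every $\delta>0$ and $2\le k\le\log n$, some $n$-point $\delta$-hyperbolic metric forces error $2\delta\log k-O(\delta)$ on every emulator with at most $n^{1+1/k}$ edges. The same worst-case bound holds for data structures of $n^{1+1/k}$ bits, even on metrics of diameter $O(\delta\log k)$.

For unweighted $O(1)$-hyperbolic graphs, $n\operatorname{polylog}n$ edges or bits force error $\Omega(\log\log n)$.

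**Theorem 3.** There is an absolute constant $c_0>0$ such that the following hold for all $D\ge2$.

**(a)** Every $n$-point subset of $\mathbb H^D$ has a Steiner spanner with $O(Dn)$ edges and error $3\ln D+O(1)$.

**(b)** For $\Delta\ge1$ and $n\ge2^D$, there is an $n$-point subset of $\mathbb H^D$ for which every emulator with error $\Delta$ has at least
$$c_0\,n\exp\big(c_0e^{-\Delta}D^{c_0/\Delta}\big)$$
edges. Hence $\operatorname{poly}(D)\,n$ edges force error $\Omega(\sqrt{\log D})$.

**(c)** For $t\ge2$ and $n\ge2^D$, there is an $n$-point subset of $\mathbb R^{D-1}$ for which every spanner of multiplicative stretch $t$ has at least
$$c_0\,n\exp\big(c_0t^{-2}D^{c_0/\log t}\big)$$
edges, even with non-metric Steiner vertices. For fixed $t$ and $D=\lfloor\log n\rfloor$, this is $n\exp((\log n)^{\Omega(1)})$.

**Theorem 4.** Let $P\subset\mathbb H^D$ have $n$ points, and let $c\ge1$ and $0<\varepsilon<1$. Suppose we can build Euclidean $c$-approximate nearest-neighbor structures in $\mathbb R^D$. Using such structures on sets of total size $2n$, and $O(n)$ further words, we can answer any query $y\in\mathbb H^D$ with a point $p\in P$ satisfying
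$$d(y,p)\le\min\{c'\,d(y,P),\ d(y,P)+2\ln c'\},\qquad c'=(1+\varepsilon)c .$$
A query makes $O(\varepsilon^{-1}\log(cn/\varepsilon))$ Euclidean queries. The additional preprocessing time is $O(Dn^2)$.

Combine this with the randomized structure of Andoni and Razenshteyn [2], whose exponent is $1/(2c^2-1)+o(1)$. We obtain space $O(Dn^{1+\rho})$ and query time $O(Dn^\rho)$ in both of the following cases:

- fixed additive error $\Delta>0$ and any fixed $\rho>1/(2e^\Delta-1)$;
- fixed approximation factor $c>1$ and any fixed $\rho>1/(2c^2-1)$.

Using [26] instead gives any fixed additive error with polynomial space and query time $\operatorname{poly}(D,\log n)$. Section 5 also proves a converse reduction.

## 2. Proof of Theorem 1

Fix a base point $o\in P$, omit it from Gromov products, and write $|x|=d(o,x)$. We use two standard consequences of (1). Repeated halving of a chain gives
$$(x_0|x_m)\ge\min_i(x_{i-1}|x_i)-\delta\lceil\log m\rceil. \tag{2}$$
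Next, let $x',y'$ lie at distance $t\le(x|y)$ from $o$, on geodesics from $o$ to $x$ and to $y$. Applying (2) to $x',x,y,y'$ gives
$$(x'|y')\ge t-2\delta,\qquad d(x',y')\le4\delta. \tag{3}$$

### 2.1 Trees and oracles

The idea is to apply a multiplicative Ramsey theorem to Gromov's visual metric. Multiplicative distortion $O(k)$ there becomes additive error $2\delta\log k+O(\delta)$. We use two known results.

- **Frink's lemma** (see [10, §2.2]). Let $\rho$ be symmetric, zero on the diagonal and positive elsewhere, with $\rho(x,z)\le2\max\{\rho(x,y),\rho(y,z)\}$. Then some metric $\sigma$ satisfies $\rho\le\sigma\le4\rho$.
- **Mendel and Naor** [27, Theorem 1.1 and Lemma 4.1]. Every finite metric $(Q,\sigma)$ has a subset $Y$ with $|Y|\ge|Q|^{1-1/k}$ and an ultrametric $u\ge\sigma$ on $Q$ such that $u(x,y)\le768k\,\sigma(x,y)$ for all $x\in Y$, $y\in Q$.

Put $\rho(x,y)=2^{-(x|y)/\delta}$ for $x\ne y$. By (1), Frink's lemma applies. For any $Q\subseteq P$, take $Y$ and $u$ as above, and define
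$$a(x,y)=\max\{0,-\delta\log u(x,y)\}\qquad(x\ne y).$$
Then $a(x,y)\le(x|y)\le\min\{|x|,|y|\}$, and $a(x,z)\ge\min\{a(x,y),a(y,z)\}$. For $x\in Y$ we also have
$$a(x,y)\ge(x|y)-\delta\log(3072k).$$

Take a segment $[0,|x|]$ for each $x\in Q$, and identify $x$ with its far end. Glue the segments of $x$ and $y$ along $[0,a(x,y)]$. The result is a tree $T$ with at most $2|Q|$ vertices, in which
$$d_T(x,y)=|x|+|y|-2a(x,y).$$
Thus $d_T\ge d$ on $Q$, and $d_T\le d+2\delta\log k+24\delta$ on $Y\times Q$.

As in [27], start with $Q_1=P$, construct $Y_i$ and $T_i$, and continue with $Q_{i+1}=Q_i\setminus Y_i$. The total size is bounded using
$$\sum_i|Q_i|\le n^{1/k}\sum_i|Y_i|=n^{1+1/k}.$$
Since $(m-m^{1-1/k})^{1/k}\le m^{1/k}-1/k$, there are at most $kn^{1/k}$ rounds. A pair $x\in Y_i$, $y\in Y_j$ is served by $T_{\min(i,j)}$, so one lowest-common-ancestor query gives the oracle.

For the emulator, glue the trees at the points of $P$. Any path between points of $P$ splits into paths between points of $P$ within single trees, so no distance is contracted. This proves (a).

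### 2.2 Steiner spanners

Fix a geodesic $\gamma_x$ from $o$ to each $x\in P$. For each vertex $w$ of a tree $T$ above, choose a segment containing it, say that of $x$, with $w$ at position $t$. If $w\in P$, choose its own segment. Set $f(w)=\gamma_x(t)$, so that $f$ fixes the points of $P$.

Suppose $f(w')=\gamma_y(t')$ with $y\ne x$, and put $s=\min\{t,t',a(x,y)\}$. By (3),
$$d(f(w),f(w'))\le(t-s)+4\delta+(t'-s)=d_T(w,w')+4\delta.$$
The bound $d_T(w,w')+4\delta$ is immediate when $y=x$.

Now use tree shortcutting [1, 12]. An $m$-vertex tree has a set of vertex pairs, called shortcuts, such that every tree path splits into at most $h$ subpaths whose endpoints form shortcuts. One can take $O(m\log m)$ shortcuts with $h=2$, or $O(m)$ shortcuts with $h=O(\log^*m)$. Mapping the shortcuts by $f$ gives a Steiner spanner and adds at most $4\delta h$ to the error.

If $(\log n)^{2k}\le n$, use part (a) with parameter $2k$ and take $h=2$. Otherwise $\log^*n=O(\log^*k)$, and we use the linear-size option. This proves (b).

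### 2.3 Spanning subgraphs

We use Awerbuch's region growing [4] in the following form. In any $m$-vertex graph there are clusters of total size at most $m^{1+1/k}$, each within $k$ hops of its center, such that every edge has both ends in some cluster.

To see this, take the balls $B_i$ about any vertex of the remaining graph. Choose the least $i$ with $|B_{i+1}|\le m^{1/k}|B_i|$; necessarily $i<k$. Output $B_{i+1}$, delete $B_i$, and repeat. An edge is covered when the first of its ends is deleted.

Take a breadth-first tree rooted at $o$, and let $\lambda=\lceil\delta\rceil$. For each positive multiple $t$ of $\lambda$, let $P_t$ consist of the vertices of depth $t$ that have a descendant of depth $t+\lambda$. Choosing one such descending path per vertex gives edge-disjoint paths. Hence $\sum_t|P_t|\le n/\lambda$.

Form an auxiliary graph on $P_t$ by joining $u,v$ when $(u|v)\ge t-2\delta$, and apply region growing to it. Put
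$$s_t=\max\{0,\lfloor t-2\delta-\delta\lceil\log k\rceil\rfloor\}.$$
If $u$ belongs to a cluster with center $z$, then $(u|z)\ge s_t$ by (2). By (3), the ancestors of $u$ and $z$ at depth $s_t$ are joined by a path of at most $4\delta$ edges. Add all these paths to the breadth-first tree. The number of edges is at most
$$n+4\delta(n/\lambda)n^{1/k}\le5n^{1+1/k}.$$

Consider vertices $x,y$. If $(x|y)<2\lambda$, the route through $o$ has error below $4\lambda$. Otherwise let $t$ be the largest multiple of $\lambda$ with $t\le(x|y)-\lambda$. The depth-$t$ ancestors of $x$ and $y$ lie in $P_t$. By (3) they are equal or adjacent in the auxiliary graph, so they share a cluster. The subgraph therefore has a path from $x$ to $y$ of length at most
$$|x|+|y|-2s_t+8\delta\le d(x,y)+2\delta\log k+O(\delta).$$

### 2.4 Labels

Use §2.1 with $k=\lceil\log n\rceil^2$. Then
$$|Q_{i+1}|\le(1-n^{-1/k})|Q_i|\le|Q_i|/\log n,$$
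so there are $O(\log n/\log\log n)$ trees. Fix a centroid decomposition of each. Let $N=\lceil C\log n\rceil$ for a large constant $C$. For each tree $T$ containing $x$, the label of $x$ stores two items.

1. The address of $x$ in the decomposition. At each step, record the rank $r$ of the component entered, in order of decreasing size, using a prefix code of length $O(1+\log r)$. The size drops by a factor of at least $\max\{2,r\}$, so the address has $O(\log n)$ bits.
2. The value $\lceil d_T(x,z)/\delta\rceil\bmod N$, for each of the $O(\log n)$ centroids $z$ of components containing $x$.

This takes $O(\log n\log\log n)$ bits per tree, and $O(\log^2n)$ bits in total. Append the known $O(\log^2n)$-bit label with error $O(\delta\log n)$ [13, 16].

Given the labels of $x$ and $y$, take the last tree $T$ containing both. Their addresses identify their last common centroid, which lies on the tree path between them. Adding the stored residues gives $b\bmod N$, where $b$ is an integer with
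$$d_T(x,y)\le\delta b\le d_T(x,y)+2\delta.$$
The appended labels confine $b$ to an interval of length $O(\log n)$, which is less than $N$. So $b$ is determined, and $\delta b$ has error $O(\delta\log\log n)$. ∎

## 3. Proof of Theorem 2

### 3.1 Two lemmas

The first lemma is a homological argument in the spirit of Rabinovich and Raz [29]. It uses only one distance threshold, so it applies to both additive and multiplicative error.

**Lemma 5.** Let $G$ have girth greater than $4L+2$. Let $H$ be a weighted graph with $V(G)\subseteq V(H)$. Suppose that, for some $b$, we have $d_H(x,y)\le b$ for all edges $xy$ of $G$, and $d_H(x,y)>b$ whenever $d_G(x,y)>L$. Then $|E(H)|\ge|E(G)|$.

*Proof.* Map each vertex $w$ of $H$ to a $d_H$-nearest vertex $\pi(w)\in V(G)$, fixing $V(G)$. For an edge $ww'$ of $H$, there is at most one path in $G$ of length at most $2L+1$ between $\pi(w)$ and $\pi(w')$. Let $\chi(ww')\in\mathbb F_2^{E(G)}$ be its indicator vector, or zero if there is no such path.

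Fix an edge $xy$ of $G$ and a shortest path from $x$ to $y$ in $H$. Each vertex $w$ on it is within $b/2$ of an endpoint, say $x$. Then $d_H(x,\pi(w))\le b$, so $d_G(x,\pi(w))\le L$.

The vertices within $G$-distance $L$ of $\{x,y\}$ induce a tree of diameter at most $2L+1$. The sum of $\chi$ along our path is therefore a set of edges of this tree whose odd-degree vertices are exactly $x$ and $y$. That set is $\{xy\}$. Hence the $|E(H)|$ vectors $\chi(ww')$ span $\mathbb F_2^{E(G)}$. ∎

The next lemma supplies high-girth graphs. Its last assertion is needed only in Section 4.

**Lemma 6.** For every power of two $q\ge2$ and integer $g\ge3$, there is a $q$-regular bipartite graph $G(q,g)$ with $2q^{4g-5}$ vertices and girth at least $g$. Put $\kappa=4(g-1)\log q$. The edge set can be identified with $\mathbb F_2^\kappa$, and the vertex set with a subset of $\mathbb F_2^{\kappa+1}$, so that both endpoint maps are polynomials of degree at most two.

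*Proof.* Let $E$ be the group of $2\times2$ matrices over $\mathbb F_q[T]/(T^g)$ that are congruent to $I$ modulo $T$. The coefficients of the entries identify $E$, as a set, with $\mathbb F_2^\kappa$. Consider the subgroups
$$A=\{I+aTe_{12}:a\in\mathbb F_q\},\qquad B=\{I+bTe_{21}:b\in\mathbb F_q\}.$$
The vertices are the cosets $MA$ and $MB$, and each $M\in E$ is an edge joining its two cosets.

A cycle of length $\ell$ gives an alternating product of $\ell$ nonidentity elements of $A$ and $B$ that equals $I$. Over $\mathbb F_q[T]$, the coefficient of $T^\ell$ in this product is a nonzero multiple of an alternating product of $e_{12}$ and $e_{21}$. It is thus nonzero, so $\ell\ge g$.

Let $m$ be the coefficient of $T$ in $M_{12}$. Then $M(I+mTe_{12})$ is the unique member of $MA$ in which that coefficient vanishes, and it is quadratic in the bits of $M$. Label $MA$ by this representative. Treat $MB$ symmetrically, and add one bit for the side. ∎

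### 3.2 The sharp bound

We may assume $k\ge200$. Choose a power of two $q$ with $4n^{1/k}<q\le8n^{1/k}\le n^{4/k}$, and put $g=\lfloor k/16\rfloor$. Then $G(q,g)$ has at most $n$ vertices. Taking as many disjoint copies as fit, and adding isolated vertices, gives an $n$-vertex graph $G$ with girth at least $g$ and at least $qn/4>n^{1+1/k}$ edges.

For a spanning subgraph $F\subseteq G$ and $x\ne y$, define
$$\tau(x,y)=\sin\big(\pi\min\{d_F(x,y)/g,\ 1/2\}\big),\qquad d^F(x,y)=2\delta\log\big(g^2\tau(x,y)\big).$$
These distances lie in $[2\delta\log g,\,4\delta\log g]$, so $d^F$ is a metric.

We claim that it is $\delta$-hyperbolic. Give each edge of $F$ length $2\pi/g$. All cycles then have length at least $2\pi$, so the Euclidean cone over $F$ is CAT(0), by Berestovskii's theorem [9, II.3.14]. The distance between vertices placed at radius one in the cone is $2\tau$.

CAT(0) spaces satisfy Ptolemy's inequality, because every quadrilateral has a planar comparison quadrilateral with the same sides and no shorter diagonals [9, II.1.11]. Consequently
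$$\tau(x,y)\tau(z,w)\le2\max\{\tau(x,z)\tau(y,w),\ \tau(x,w)\tau(y,z)\}.$$
Taking logarithms gives the four-point condition for distinct points. For repeated points it follows from the triangle inequality.

Put $L=\lfloor(g-3)/4\rfloor$. Edges of $F$ have $\tau\le\pi/g$. Pairs with $d_F>L$ have $d_F\ge g/6$, and hence $\tau\ge1/2$. Suppose that
$$\Delta<2\delta\log(g/2\pi)=2\delta\log k-O(\delta).$$
An emulator for $d^G$ with error $\Delta$ then satisfies the hypotheses of Lemma 5, so it has more than $n^{1+1/k}$ edges. Likewise, estimates of $d^F$ with error $\Delta$ reveal which edges of $G$ lie in $F$. A data structure therefore needs $|E(G)|$ bits for some $F$.

Every $\delta$-hyperbolic metric embeds isometrically in a geodesic $\delta$-hyperbolic space [8]. So the bound also applies in the setting of Theorem 1(b).

### 3.3 Unweighted graphs

We use truncated combinatorial horoballs [18]. Let $G=G(2^g,g)$ and $J=\lceil\log g\rceil$. For a spanning subgraph $F\subseteq G$, put $\theta=\min\{d_F,2^J\}$. On $V(G)\times\{0,\dots,J\}$, join $(u,i)$ to $(u,i+1)$, and join $(u,i)$ to $(v,i)$ when $0<\theta(u,v)\le2^i$.

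Put $M=\max\{\theta(u,v),2^i,2^j\}$. The distance from $(u,i)$ to $(v,j)$ is within $3$ of $2\log M-i-j$. For the upper bound, cross at level $\lceil\log M\rceil$. For the lower bound, a path with top level $h$ and $m$ horizontal edges has length at least $2h-i-j+m$, while $M\le2^h\max\{m,1\}$.

The function $M$ satisfies the triangle inequality. It follows that
$$M_{xy}M_{zw}\le4\max\{M_{xz}M_{yw},M_{xw}M_{yz}\}.$$
Indeed, if $M_{xz}$ is the smallest of the four factors on the right, then $M_{xy}\le2M_{yz}$ and $M_{zw}\le2M_{xw}$. Hence the graph is $O(1)$-hyperbolic.

It has $n=2^{\Theta(g^2)}$ vertices. On level zero, edges of $F$ have length one, and pairs with $d_F>\lfloor(g-3)/4\rfloor$ have distance at least $2\log g-O(1)$. As in §3.2, error below $\log\log n-O(1)$ requires $|E(G)|=n2^{\Omega(\sqrt{\log n})}$ edges or bits. ∎

## 4. Proof of Theorem 3

We use the half-space model, writing $p=(x_p,z_p)\in\mathbb R^{D-1}\times(0,\infty)$. Distances satisfy
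$$2\sinh\frac{d(p,p')}2=\frac{\|p-p'\|}{\sqrt{z_pz_{p'}}}. \tag{4}$$

### 4.1 The upper bound

Put $M(p,p')=\max\{\|x_p-x_{p'}\|,z_p,z_{p'}\}$. By (4), $2\cosh d=(\|x_p-x_{p'}\|^2+z_p^2+z_{p'}^2)/(z_pz_{p'})$. Hence
$$d(p,p')\ge\ln\frac{M(p,p')^2}{z_pz_{p'}}-\ln2. \tag{5}$$

The next lemma avoids shortcutting, which causes the inverse Ackermann factors in [22, 28]. Instead, it delays each merge long enough to make the errors summable.

**Lemma 7.** Let $u$ be an ultrametric on an $n$-point set $P\subset\mathbb H^D$, with $u\ge M$ on distinct pairs. There is a geometric graph in $\mathbb H^D$ with $O(n)$ edges that joins all distinct $p,p'\in P$ by a path of length at most $\ln\big(u(p,p')^2/(z_pz_{p'})\big)+O(1)$.

*Proof.* Round the values of $u$ up to powers of two. Its balls form a tree of clusters. Let $h(C)$ be the $u$-diameter of a cluster $C$. A singleton is led by its point, and every other cluster inherits the leader of a largest child.

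Let $v$ be any point other than the leader of $P$. Let $C_v$ be the largest cluster it leads, and put $s_v=|C_v|$. Let $v^+$ and $h_v$ be the leader and the diameter of the parent of $C_v$. That parent has at least $2s_v$ points.

Write $R_v$ for the vertical line through $v$. Add the following edges, each joining two points of equal height.

- A *merge edge* from $R_v$ to $R_{v^+}$ at height $s_vh_v$. Its length is at most $1/s_v$.
- For each cluster $C\supsetneq C_v$ with $h(C)\le s_vh_v$, an *exit edge* from $R_v$ to the line of the leader of $C$, at height $h(C)$. Its length is at most $1$.

Finally, join consecutive vertices on each line, including the points of $P$.

The point $v$ creates at most $1+\log s_v$ exit edges. The clusters $C_v$ with $2^i\le s_v<2^{i+1}$ are disjoint, so there are at most $n/2^i$ of them. The number of edges is thus $O(\sum_i(i+2)n/2^i)=O(n)$.

Let $C$ be the smallest cluster containing $p$ and $p'$. We route from $p$ to the point at height $h(C)$ on the line of its leader. Suppose we are on $R_v$.

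- If $v$ leads $C$, climb to the target.
- Otherwise, if $h(C)\le s_vh_v$, climb to the exit edge for $C$ and take it.
- Otherwise, climb to the merge edge, take it, and continue on $R_{v^+}$.

Along the route $h_v$ increases and $s_v$ at least doubles, so we never descend. The vertical length is $\ln(h(C)/z_p)$, and the other edges have total length at most $1+\sum_{i\ge0}2^{-i}=3$. Route from $p'$ in the same way. ∎

Chan's shifting lemma [11] gives $O(D)$ quadtrees on a bounded subset of $\mathbb R^{D-1}$ such that any two points $x,x'$ share a cell of side $O(D)\|x-x'\|$ in one of them. For $p\ne p'$, let $u_i(p,p')$ be the maximum of $z_p$, $z_{p'}$, and the diameter of the smallest cell of quadtree $i$ containing $x_p$ and $x_{p'}$. That diameter is taken to be zero if $x_p=x_{p'}$.

These are ultrametrics with $u_i\ge M$ and $\min_iu_i=O(D^{3/2})M$. Take the union of the graphs from Lemma 7. By (5), this proves Theorem 3(a).

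### 4.2 High-girth graphs in Euclidean space

To apply Lemma 5, we need a graph of large degree and girth whose edges are short in Euclidean space, and whose graph-distant pairs are all far apart.

The mod-2 homology covers of Arzhantseva, Guentner and Špakula [3] have this property, but they are exponentially large. We use a much smaller cover, defined by a Reed–Muller code. Replacing a cube by such a code is the idea of the "short code" of Barak et al. [5]. The quadratic endpoint maps of Lemma 6 make the code compatible with the boundary operator of the graph.

**Proposition 8.** There is an absolute constant $C$ with the following property. For $t\ge2$ and a power of two $q\ge2$, put $K=(Ct^2\log q)^{C\log t}$. There are an integer $L$ and a $q$-regular graph $\Gamma$ of girth greater than $4L+2$, whose vertices are at most $2^K$ points of a Euclidean space of dimension at most $K$, such that:

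- adjacent vertices have Euclidean distance at most $1$;
- vertices with $d_\Gamma>L$ have Euclidean distance greater than $t$.

We use the optimal Reed–Muller test of Bhattacharyya et al. [7, Theorem 1], in the following equivalent form. Let $r<\kappa$ and $E=\mathbb F_2^\kappa$. Let $\mathcal N\subseteq\mathbb F_2^E$ be the orthogonal complement of the polynomials of degree at most $r$. This is the Reed–Muller code of degree $\kappa-r-1$. For $z\in\mathbb F_2^E/\mathcal N$, let $\operatorname{wt}(z)$ be the least Hamming weight of a representative. Then
$$2^r\Pr_S[\langle z,1_S\rangle=1]\ge\varepsilon_0\min\{\operatorname{wt}(z),2^r\}. \tag{6}$$
Here $S$ is a uniformly random affine subspace of codimension $r$, and $\varepsilon_0>0$ is absolute. The pairing is well defined because $1_S$ has degree $r$.

*Proof of Proposition 8.* Put $L=\lceil4t^2/\varepsilon_0\rceil$ and $g=4L+3$. Let $j$ be the least integer with $2^j>L+1$. Take $G=G(q,g)$, with edge set $E=\mathbb F_2^\kappa$, and define $\mathcal N$ using $r=2j<\kappa$.

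We identify sets with their indicator vectors over $\mathbb F_2$. For $\phi\subseteq E$, let $\partial\phi$ be its set of odd-degree vertices, and let $[\phi]$ be its class modulo $\mathcal N$.

**Step 1. If $\phi\in\mathcal N$ and $|\partial\phi|<2^{j+1}$, then $\partial\phi=\emptyset$.**

Write $e^-,e^+$ for the endpoints of $e$. For every polynomial $f$ of degree at most $j$ in the vertex labels,
$$\sum_{v\in\partial\phi}f(v)=\sum_{e\in\phi}\big(f(e^-)+f(e^+)\big)=0,$$
because the summand on the right has degree at most $2j$ in $e$.

Suppose $\partial\phi$ is nonempty. Repeatedly choose a coordinate that is not constant on the remaining points, and fix it to its less frequent value. This isolates one point in at most $j$ steps. The indicator of these conditions has degree at most $j$ and sum $1$ over $\partial\phi$, a contradiction.

**Step 2. The cover.**

Fix a vertex $v_0$ of $G$. The vertices of $\Gamma$ are the classes $z=[\phi]$ with $\partial\phi=v_0+v$ for some vertex $v$, possibly $v_0$ itself. By Step 1, the vertex $v=v(z)$ depends only on $z$.

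Join $z$ to $z+[e]$ for every edge $e$ incident to $v(z)$. Then $v(z+[e])$ is the other endpoint of $e$. So $z\mapsto v(z)$ is a graph homomorphism that is bijective on every neighborhood. It follows that $\Gamma$ is $q$-regular and has girth at least $g$. Moreover,
$$\log|V(\Gamma)|\le\dim(\mathbb F_2^E/\mathcal N)\le(\kappa+1)^{2j}. \tag{7}$$

**Step 3. If $z,z'\in V(\Gamma)$ and $\operatorname{wt}(z+z')\le L$, then $d_\Gamma(z,z')\le L$.**

Take representatives $\phi,\phi'$ as in Step 2, and a representative $\psi$ of $z+z'$ with at most $L$ edges. Then $\psi+\phi+\phi'\in\mathcal N$. Its boundary is $\partial\psi+v(z)+v(z')$, which has at most $2L+2<2^{j+1}$ vertices. Step 1 gives $\partial\psi=v(z)+v(z')$.

Since $L<g$, the set $\psi$ is a forest. It is therefore a single, possibly empty, path from $v(z)$ to $v(z')$. Its lift starting at $z$ ends at $z+[\psi]=z'$.

**Step 4. The embedding.**

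Map $z$ to the real $0/1$ vector $\Phi(z)=(\langle z,1_S\rangle)_S$, and scale so that
$$\|\Phi(z)-\Phi(z')\|^2=2^r\Pr_S[\langle z+z',1_S\rangle=1].$$
This map is injective by (6). Edges have length exactly $1$, since $\Pr_S[e\in S]=2^{-r}$. If $d_\Gamma(z,z')>L$, then Step 3 and (6) give squared distance at least $\varepsilon_0(L+1)>4t^2$.

The Johnson–Lindenstrauss lemma [21] reduces the dimension to $O(\log|V(\Gamma)|)$, multiplying each distance by a factor in $[1/2,1]$. Finally, $\kappa=O(t^2\log q)$ and $j=O(\log t)$, so (7) gives the stated size and dimension. ∎

### 4.3 Proof of Theorem 3(b) and (c)

Choose the largest power of two $q\ge2$ for which $K\le D-1$. If there is none, the claimed bounds are at most $n-1$ for small enough $c_0$, and follow from connectivity. Otherwise
$$\log q\ge\frac{(D-1)^{1/(C\log t)}}{2Ct^2}.$$
Place as many copies of $\Gamma$ as fit into $n$ points far apart in $\mathbb R^{D-1}$, and complete the set with distant isolated points. The resulting graph has at least $qn/4$ edges. Lemma 5 with $b=t$ proves (c).

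For (b), take $t=2e^{\Delta/2}$ and put the same set at height $\eta$ in $\mathbb H^D$. By (4), edges have length at most $2\operatorname{arsinh}(1/(2\eta))$. Pairs at graph distance greater than $L$ have distance at least $2\operatorname{arsinh}(t/(2\eta))$. As $\eta\to0$, the difference tends to $2\ln t>\Delta$. For small $\eta$, Lemma 5 therefore applies to every emulator with error $\Delta$. Since $t^2=4e^\Delta$ and $\log t=\Theta(\Delta)$, the bound follows.

If $\Delta$ is a small enough constant times $\sqrt{\log D}$, then $e^{-\Delta}D^{c_0/\Delta}\ge\exp(\Omega(\sqrt{\log D}))$. The number of edges per point is then superpolynomial in $D$. ∎

## 5. Proof of Theorem 4

Put $w_p=\sqrt{z_p}$. By (4), a nearest neighbor $p^*$ of $y$ minimizes $F(p)=\|p-y\|/w_p$. It suffices to find $p$ with $F(p)\le c'F(p^*)$. Both conclusions then follow from
$$c'\sinh s\le\min\{\sinh(c's),\ \sinh(s+\ln c')\}\qquad(s\ge0).$$
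We achieve the factor $(1+8\varepsilon)c$ for $\varepsilon\le1/4$, which suffices after rescaling $\varepsilon$. Grouping by weight is analogous to the shells of [30]. Using connectivity clusters to remove dependence on the spread follows [19]. All distances in the construction are Euclidean.

**The structure.** Build one Euclidean structure for $P$, and one for each nonempty weight class
$$\{p:(1+\varepsilon)^i\le w_p<(1+\varepsilon)^{i+1}\}.$$

For $r\ge0$, an *$r$-cluster* is a component of the graph joining points of $P$ at distance at most $r$. Its diameter is at most $nr$. Over all $r$, the clusters form a tree with fewer than $2n$ nodes. For each cluster $C$, choose $a_C\in C$ and define
$$N_C=\{p\in P:\|p-a_C\|\le\operatorname{diam}(C)/\varepsilon\}\supseteq C.$$
Store the largest weight $W_C$ in $N_C$. Also store a point $b_C\in P\setminus N_C$ minimizing $\|p-a_C\|/w_p$, if that set is nonempty. The tree and these values can be computed in $O(Dn^2)$ time from the pairwise distances.

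**A query.** Find a Euclidean $c$-approximate nearest neighbor $a\in P$ of $y$, and put $r=\|a-y\|$. If $r=0$, return $a$. Otherwise find the $(r/\varepsilon)$-cluster $C$ containing $a$, by an $O(\log n)$-time ancestor search. Query every class whose weight range meets
$$[\varepsilon^2W_C/(3cn),\ W_C].$$
There are $O(\varepsilon^{-1}\log(cn/\varepsilon))$ such classes. Among their answers and $b_C$, return the point minimizing $F$.

**Correctness when $p^*\in N_C$.** Every $p\in N_C$ satisfies
$$r/c\le\|p-y\|\le r+(1+1/\varepsilon)\operatorname{diam}(C)\le3nr/\varepsilon^2.$$
Comparing $p^*$ with a point of $N_C$ of weight $W_C$ gives $w_{p^*}\ge\varepsilon^2W_C/(3cn)$. So the class of $p^*$ is queried, and its answer has value at most $(1+\varepsilon)cF(p^*)$.

**Correctness when $p^*\notin N_C$.** Every $p\notin N_C$ lies outside $C$, so $\|p-a_C\|>\max\{r,\operatorname{diam}(C)\}/\varepsilon$. Hence
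$$\|y-a_C\|\le r+\operatorname{diam}(C)\le2\varepsilon\|p-a_C\|.$$
Applying this to $p^*$ and to $b_C$ gives
$$F(b_C)\le\frac{1+2\varepsilon}{1-2\varepsilon}F(p^*)\le(1+8\varepsilon)F(p^*).\qquad∎$$

**The converse.** A structure with additive error $\Delta$ in $\mathbb H^D$ gives a Euclidean structure in $\mathbb R^{D-1}$ with factor $(1+\varepsilon)e^{\Delta/2}$.

Let $\mu$ be the least distance between two data points. Place the data and the query at height $\eta=\varepsilon\mu e^{-\Delta/2}/4$. By (4) and the bounds $2s\le e^{\operatorname{arsinh}s}\le2s+1$, the answer $p$ satisfies
$$\|p-y\|\le e^{\Delta/2}\|p^*-y\|+\varepsilon\mu/4.$$
If $p\ne p^*$, then $\|p-y\|\ge\mu/2$. Thus $(1-\varepsilon/2)\|p-y\|\le e^{\Delta/2}\|p^*-y\|$, which proves the claim.

## 6. What remains open

For $\operatorname{poly}(D)\,n$ edges in $\mathbb H^D$, we place the optimal error between $\Omega(\sqrt{\log D})$ and $O(\log D)$, but do not determine it. Theorem 3(c) rules out constant-stretch Euclidean spanners of size $n\operatorname{polylog}n$. It does not decide whether size $n^{1+o(1)}$ is possible, which is Question 1.1 of [25].

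Other work on approximating distances in $\mathbb H^D$, not used here, includes dimension reduction [6] and multiplicative data structures in fixed dimension [23].
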